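\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}

\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rees}{Rees}

\begin{document}

\title[Factorial points on a normalized blowup]
{Factorial points on the blowup \\ of a finitely supported ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I$ be a finitely supported $\m$-primary ideal of a regular local ring
$(R,\m)$. Heinzer, Kim and Toeniskoetter proved that a unique factorization
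domain on $\Proj \overline{R[It]}$ is regular, and that if all the local rings
on this model are factorial, then the model is the one obtained by blowing up
the base points of $I$. We give a short proof that makes no use of Rees
valuations. We show by prime avoidance that every local ring $S$ on
$\Proj \overline{R[It]}$ that dominates $R$ lies between a base point and a
single local quadratic transform of that base point. If $S$ is factorial, then
one prime element of $S$ is enough to identify $S$ with this transform.
\end{abstract}

\maketitle

\baselineskip 18 pt

\section{Introduction} \label{sec1}

Throughout, $(R,\m)$ denotes a regular local ring with $\dim R \ge 2$ and field
of fractions $K$, and $I$ denotes an $\m$-primary ideal. The local rings we
consider lie between $R$ and $K$, and $\m_A$ stands for the maximal ideal of
$A$. As in \cite[Chapter~VI, \S 17]{ZS}, we regard a model as the set of its
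local rings.

A {\it local quadratic transform} of a regular local ring $A$ with
$\dim A \ge 2$ is a local ring on $\Proj A[\m_A t]$ that dominates $A$. The only
one of dimension one is the order valuation ring $\ord_A$. The rings of
dimension at least two that are reached from $R$ by finitely many local
quadratic transforms, $R$ included, are the points {\it infinitely near to} $R$.
For such a point $A$, write $IA = c\,I^A$, where $c$ is a greatest common divisor
of the elements of $IA$. One calls $A$ a {\it base point} of $I$ if
$I^A \ne A$, or equivalently, if $IA$ is not principal. Let $\Gamma$ be the set
of base points, ordered by domination. It contains $R$, and with each $A$ it
contains the chain of transforms leading from $R$ to $A$. We assume from now on
that $I$ is {\it finitely supported}, which means that $\Gamma$ is finite.

\begin{definition} \label{models}
Let $Y := \Proj \overline{R[It]}$ be the normalized blowup of $I$, and let
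$X_\Gamma$ be the regular projective model that results from $\Spec R$ by
blowing up the members of $\Gamma$ one after another, smaller ones first. Each
step replaces a closed point by its local quadratic transforms and leaves the
other local rings alone. Hence
\begin{equation} \label{eqX}
X_\Gamma ~=~ \{R_\p \mid \p \ne \m\} ~\cup~
\{T \notin \Gamma \mid T \text{ is a local quadratic transform of some }
A \in \Gamma\}.
\end{equation}
The ideal $I$ becomes principal in every ring on this list, so domination
defines a morphism $f: X_\Gamma \to Y$. In the terminology of \cite{HKT}, $I$ has
a {\it saturated factorization} if $f$ is an isomorphism.
\end{definition}

Our purpose is to give, in Section~\ref{sec2}, a simpler proof of the following
result of Heinzer, Kim and Toeniskoetter \cite[Theorems~1.4 and~2.5]{HKT}.

\begin{theorem} \label{main}
Let $I$ be a finitely supported $\m$-primary ideal of $R$.
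\begin{enumerate}
\item If $S \in Y$ is a unique factorization domain (UFD), then $S$ is regular.
If in addition $S$ dominates $R$, then $S$ is infinitely near to $R$ or
$S = \ord_A$ for a base point $A$ of $I$.
\item If every local ring on $Y$ is a UFD, and in particular if $Y$ is regular,
then $f: X_\Gamma \to Y$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{remark} \label{history}
In dimension two the theorem goes back to Zariski and Abhyankar \cite{A} for
regular rings, and to Lipman \cite[Prop.~3.1]{L1969} and Huneke and Sally
\cite[Cor.~1.2]{HS} for UFDs. In higher dimension the only earlier proof known to
us is that of \cite{HKT}. It compares the Rees valuations of $I$ with those of
its transforms, using \cite[Prop.~3.11]{HKT14}, to obtain
$\Rees \m I = \Rees I \cup \{\ord_R\}$. It then applies this formula to a Rees
valuation of the ideal left after dividing $\m S$ by its greatest common divisor,
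concludes that $\m S$ is principal, and proceeds by induction on the number of
base points. The proof below replaces all the work with Rees valuations by the
choice of one affine chart, in Lemma~\ref{between}.
\end{remark}

\begin{remark} \label{credit}
Several ingredients come from earlier work. Putting finitely many points on one
affine chart is the classical device for proving the easy projective case of
Zariski's theorem that a birational correspondence with finitely many values at
a normal point is regular there \cite{Z}, cf.\ \cite{dJ}. Passing to a maximal
base point below $S$ is modeled on the maximally regular subrings of \cite{HS};
for complex surfaces, a singular $S$ is also known to be dominated by the order
valuation ring of that point, cf.\ \cite[\S 2]{F}. Lemma~\ref{collapse} is a
variant of \cite[Lemma~2.1]{HKT}, in which a quadratic transform takes the place
of a discrete valuation ring.
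\end{remark}

\begin{discussion} \label{facts}
Apart from the factoriality of regular local rings, we use four standard facts.
\begin{enumerate}
\item A local quadratic transform of $A$ has the form $T = A[\m_A/x]_Q$, where
$x \in \m_A \setminus \m_A^2$ and $Q$ is a prime ideal containing $x$. Since
$A[\m_A/x]/(x)$ is a polynomial ring over $A/\m_A$, the ring $T$ is regular and
$x$ is a prime element of $T$.

\item A normal local domain is the intersection of the valuation rings of its
field of fractions that dominate it, cf.\ \cite[Prop.~1.1]{L}.

\item A valuation ring of $K$ containing $R$ dominates exactly one local ring on
$Y$ and exactly one on $X_\Gamma$. Likewise, one containing $A$ dominates exactly
one local ring on $\Proj A[\m_A t]$. This has the following consequence.
\begin{quote}
Let $S \in Y$ and let $T$ be a normal local ring with $IT$ principal. If some
valuation ring dominates both $S$ and $T$, then $T$ dominates $S$.
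\end{quote}
Indeed, $IT = aT$ for some $a \in I$, so $T$ contains the affine chart
$\overline{R[I/a]}$ of $Y$. Thus $T$ dominates a local ring on $Y$, and this ring
is $S$ by uniqueness.

\item For $A \in \Gamma$, the ideal $I^A$ is $\m_A$-primary
\cite[Prop.~1.21, Cor.~1.22]{L}.

We recall the reason. The assertion says that $IA_\p$ is principal for each
prime $\p \ne \m_A$, and it holds for $A = R$. If it holds for $A$, then the
closed subset $Z$ of $\Proj A[\m_A t]$ where $I$ is not principal lies in the
closed fiber. So $Z \subseteq \Gamma$. Being a finite closed subset of a
projective space over a field, $Z$ consists of closed points. For $T \in Z$ and
$\p \ne \m_T$ we therefore have $T_\p \notin Z$, which is the assertion for $T$.
\end{enumerate}
\end{discussion}

\section{A factorial point is a quadratic transform of a base point}
\label{sec2}

Lemma~\ref{between} places a local ring on $Y$ between the two ends of one local
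quadratic transform, and Lemma~\ref{collapse} tells when a ring in this position
is the upper end. Factoriality is first assumed in Theorem~\ref{local}.

\begin{lemma} \label{between}
Let $S \in Y$ dominate $R$, and let $A$ be maximal among the base points that $S$
dominates. Then $S$ is dominated by a local quadratic transform $T$ of $A$ with
$T \notin \Gamma$.
\end{lemma}

\begin{proof}
Only finitely many points of $\Proj A[\m_A t]$ belong to $\Gamma$. By homogeneous
prime avoidance, there are an integer $e \ge 1$ and a nonzero $F \in \m_A^e$ such
that $Ft^e$ lies in none of the corresponding primes of $A[\m_A t]$. All these
points are then localizations of the affine chart
$$
B ~:=~ A[\m_A^e/F].
$$

If $B \subseteq S$, then $S$ dominates the local quadratic transform
$T := B_{\m_S \cap B}$ of $A$, and $T \notin \Gamma$ by the maximality of $A$.
Let $V$ be any valuation ring of $K$ that dominates $S$.

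If $B \not\subseteq S$, then Discussion~\ref{facts}.2 provides a valuation ring
$V$ that dominates $S$ and does not contain $B$. Let $T$ be the local quadratic
transform of $A$ dominated by $V$. Then $B \not\subseteq T$, so again
$T \notin \Gamma$.

In either case $V$ dominates both $S$ and $T$, and $IT$ is principal because
$T \notin \Gamma$. By Discussion~\ref{facts}.3, $T$ dominates $S$.
\end{proof}

\begin{lemma} \label{collapse}
Let $T$ be a local quadratic transform of $A$, and let $S$ be a local ring that
contains $A$ and is dominated by $T$. If $\m_A \subseteq \pi S$ for some
$\pi \in \m_S$, then $S = T$.
\end{lemma}

\begin{proof}
Write $T = A[\m_A/x]_Q$ as in Discussion~\ref{facts}.1, and write $x = \pi s$
with $s \in S$. In $T$ the element $x$ is prime and $\pi$ is not a unit. So $s$
is a unit of $T$, and hence of $S$. This gives $\m_A \subseteq xS$, that is,
$A[\m_A/x] \subseteq S$. The elements of $A[\m_A/x] \setminus Q$ are units of
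$T$, and hence of $S$. Therefore $T \subseteq S$.
\end{proof}

\begin{theorem} \label{local}
Let $S \in Y$ be a UFD that dominates $R$. Then $S$ is a local quadratic
transform of a base point of $I$, and $S \notin \Gamma$. In particular, $S$ is
regular, and it is either infinitely near to $R$ or the order valuation ring of a
base point.
\end{theorem}

\begin{proof}
Take $A$ and $T$ as in Lemma~\ref{between}. Since $IS$ is principal and
$I^A \subseteq \m_A$, the ideal $I^A S$ is generated by a nonzero nonunit. Let
$\pi$ be a prime factor of this generator. The prime ideal $\pi S \cap A$
contains $I^A$, so it is $\m_A$ by Discussion~\ref{facts}.4. Now
Lemma~\ref{collapse} gives $S = T$.
\end{proof}

\begin{corollary} \label{global}
Every UFD on $Y$ lies on $X_\Gamma$. If all the local rings on $Y$ are UFDs, then
$Y = X_\Gamma$.
\end{corollary}

\begin{proof}
Let $S \in Y$ be a UFD and put $\p := \m_S \cap R$. If $\p = \m$, then
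$S \in X_\Gamma$ by Theorem~\ref{local} and Equation~\ref{eqX}. If $\p \ne \m$,
then $S$ dominates $R_\p$ and $IR_\p = R_\p$. By Discussion~\ref{facts}.3, $R_\p$
also dominates $S$, so $S = R_\p \in X_\Gamma$.

Under the hypothesis of the second statement we thus have
$Y \subseteq X_\Gamma$. Let $T \in X_\Gamma$. A valuation ring that dominates $T$
also dominates $f(T) \in Y \subseteq X_\Gamma$. It dominates only one local ring
on $X_\Gamma$, so $T = f(T) \in Y$.
\end{proof}

The equality $Y = X_\Gamma$ says that the proper morphism $f$ is bijective and is
the identity on local rings, so that it is an isomorphism. Hence
Theorem~\ref{local} and Corollary~\ref{global} together prove
Theorem~\ref{main}.

\section{Singular points on the normalized blowup} \label{sec3}

The proof of Theorem~\ref{local} needs only one prime element of $S$. It
therefore also shows where factoriality fails at a singular point of $Y$.

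\begin{corollary} \label{singular}
Let $S \in Y$ be a singular point that dominates $R$, and let $A$ be maximal
among the base points that $S$ dominates. Then every minimal prime of $\m_A S$
has height one, and none of these primes is principal.
\end{corollary}

\begin{proof}
By Discussion~\ref{facts}.4, the ideal $\m_A S$ has the same radical as the
nonzero principal ideal $I^A S$, so its minimal primes have height one. If one of
them were principal, then $S$ would be regular by Lemmas~\ref{between}
and~\ref{collapse}.
\end{proof}

\begin{example} \label{cone}
We illustrate Lemma~\ref{between} with the two-dimensional case of
\cite[Example~5.3]{HKT}. Let $\m = (x,y)R$ and $I = (x^2,y)R$. The base points
are $R$ and $R_1 := R[\frac{y}{x}]_{(x,\frac{y}{x})}$. Put $u := x^2/y$ and
$$
S ~:=~ R[u]_{(x,y,u)} ~\cong~ \big(R[U]/(yU - x^2)\big)_{(x,y,U)}.
$$
This is a singular point of $Y$. The elements $x,y,u$ minimally generate $\m_S$,
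so the height one prime $\m S = (x,y)S$ is not principal. In particular $S$ does
not dominate $R_1$, and we have $A = R$. Every local quadratic transform
$T \ne R_1$ of $R$ contains $x/y$, and therefore dominates $S$ because
$u = x \cdot \frac{x}{y}$. Thus both inclusions $A \subset S \subset T$ in
Lemma~\ref{between} can be strict, and $T$ need not be unique.
\end{example}

\end{document}
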